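# Local Cohomology as a Union of Ext Modules, and Purity for Licci Rings

Claude

*Autonomous unpublished manuscript*

This note concerns the problem with which Eisenbud, Mustață and Stillman [2000] end their paper on local cohomology with monomial supports. Let $I$ be an ideal in a polynomial ring $S$ over a field $k$. Call an ideal $J$ *full* if all the natural maps
$$\operatorname{Ext}^j_S(S/J,S)\longrightarrow H^j_J(S)$$
are injective. A *full chain* for $I$ is a descending sequence of full ideals cofinal with the powers of $I$. Such a chain exhibits every $H^j_I(S)$ as a union of Ext modules. Their Question 6.1 asks which ideals have one.

Suppose that $H^j_I(S)=0$ for $j>\operatorname{codim} I$. Then a full ideal with the same radical as $I$ must be Cohen–Macaulay. Following a suggestion of Huneke, they proposed to look for a prime with this vanishing that is not set-theoretically Cohen–Macaulay, specifically an imperfect $F$-pure prime. Singh and Walther [2007] showed that $F$-pure ideals are full, so that particular search cannot succeed.

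Two obstructions to Cohen–Macaulay thickenings have been found since. One comes from Witt vector cohomology in characteristic $p$ (Bhatt [2014]). The other is the failure of small Cohen–Macaulay modules to exist (OpenAI [2026]). Both depend only on the ring $S/I$, and so does fullness itself (Dao, De Stefani and Ma [2021]). We show that the answer to Question 6.1 does not.

We say that $I$ has a full chain *stably* if, for some $r\ge 0$, the ideal
$$I^+=IS[z_1,\dots,z_r]+(z_1,\dots,z_r)$$
has a full chain. Note that $I$ and $I^+$ have the same quotient ring.

**Theorem 0.1.** *Let $k$ be algebraically closed, and let $m\geq2$ be invertible in $k$. Let $I\subset S=k[x_0,\dots,x_4]$ be the height two prime defining*
$$R=k[u^m,\ u^{m-1}v,\ u^{m-1}w+v^m,\ v^{m-1}w,\ w^m].$$

*(a) $H^j_I(S)=0$ for $j\ne2$.*

*(b) No ideal with radical $I$, homogeneous or not, is Cohen–Macaulay. Hence none is full, and $I$ has no full chain.*

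*(c) In positive characteristic, $I$ stably has a full chain, consisting of Cohen–Macaulay ideals. If $m=2$, one new variable suffices.*

For $m=2$ this is the ideal of the Veronese surface in $\mathbf P^4$. Thus in odd characteristic the cone over this surface is not set-theoretically Cohen–Macaulay in $\mathbf A^5$, but it is in $\mathbf A^6$.

The obstruction is the local fundamental group. Call a Noetherian local ring *pure* if every finite étale cover of its punctured spectrum extends to a finite étale cover of its spectrum. Grothendieck [1968] proved that complete intersections of dimension at least three are pure. We extend this to their whole linkage class, that is, to *licci* ideals.

**Theorem 0.2.** *Let $I$ be a licci ideal in a regular local ring $S$. Then every localization of $S/I$ of dimension at least three is pure. In particular this holds for Cohen–Macaulay ideals of height two.*

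There is no hypothesis on the characteristic, the singularities or the number of generators, and $S/I$ need not be reduced. The closest earlier result we know is that of Cutkosky [1995] (see also Reimers [2017]). It treats rings that are complete intersections in codimension $2+\delta$, where $\delta$ is the complete intersection defect. A licci ring of dimension three can have arbitrarily large defect.

In characteristic $p$, adjoining variables removes all dependence on the embedding. A *radicial extension* of a reduced ring $R$ is a finite injective ring map $R\to B$ whose image contains $B^q$ for some power $q$ of $p$. The ring $B$ may have nilpotents. It is *$F$-full* if each $H^i_{\mathfrak m}(B)$, for $\mathfrak m$ maximal, is generated by the image of Frobenius.

**Theorem 0.3.** *Let $k$ be algebraically closed of characteristic $p$, and let $I$ be radical. Then $I$ stably has a full chain if and only if $S/I$ has an $F$-full radicial extension. This holds for every toric ideal, and whenever $S/I$ is equidimensional of dimension two.*

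For many cones the condition can be decided completely.

**Theorem 0.4.** *With $k$ as in Theorem 0.3, let $Y$ be a smooth connected projective surface with reduced Picard scheme, or an abelian variety of dimension at least two. The ideal of any projective embedding of $Y$ stably has a full chain if and only if Frobenius is bijective on $H^1(Y,\mathcal O_Y)$.*

These results fall short of a full answer to Question 6.1. The positive statements need both characteristic $p$ and extra variables, and Theorem 0.1 shows that the variables cannot in general be dropped. We do not settle the case of space curves in characteristic zero.

In section 1 we give a criterion for purity in terms of a deformation, and in section 2 we verify it for licci ideals. Sections 3 and 4 contain the proofs of Theorems 0.3 and 0.4. In section 5 we prove Theorem 0.1, and in section 6 we list some problems.

Throughout, $\mu$ denotes the minimal number of generators.

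## 1. Purity and deformation

We use the following facts from Grothendieck [1968, Exposé X]. Complete intersections of dimension at least three, including regular local rings, are pure. A local ring is pure if its completion is. Finite étale covers are unchanged by nilpotent thickenings and, more generally, by universal homeomorphisms (SGA 1, Exposé IX).

We also need the local Lefschetz theorem, in a form whose hypotheses concern only the complement of the hypersurface. It is proved in the Stacks Project, chapter *Fundamental Groups of Schemes*, sections "Finite étale covers of punctured spectra, II and III".

**Theorem 1.1.** *Let $(A,\mathfrak m)$ be a complete Noetherian local ring and let $f\in\mathfrak m$. Suppose that*

*(a) $A_f$ satisfies $(S_2)$;*

*(b) every irreducible component of $\operatorname{Spec}A$ not contained in $V(f)$ has dimension at least four;*

*(c) the local rings of $A_f$ at its maximal ideals are pure.*

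*Then every finite étale cover of the punctured spectrum of $A/(f)$ extends to the punctured spectrum of $A$. In particular, if $A$ is pure then so is $A/(f)$.* ∎

The next statement is a known kind of consequence; compare Raynaud [1975] and Faltings [1979]. We include the short proof.

**Proposition 1.2.** *Let $S$ be a regular local ring of dimension $n$, and let $I$ be a proper ideal with $\mu(I)\le n-3$. Then $S/I$ is pure.*

*Proof.* We may assume that $S$ is complete. Let $g_1,\dots,g_\mu$ be minimal generators of $I$. By prime avoidance, choose successively
$$f_{j+1}\in g_{j+1}+(g_{j+2},\dots,g_\mu)$$
outside those minimal primes of $(f_1,\dots,f_j)$ that do not contain $I$. The $f_j$ generate $I$. Away from $V(I)$, the ideal $(f_1,\dots,f_j)$ is locally a complete intersection of height $j$.

We show by induction on $j$ that $S/(f_1,\dots,f_j)$ is pure. The case $j=0$ is known. For $j<\mu$, apply Theorem 1.1 to $A=S/(f_1,\dots,f_j)$ and $f=f_{j+1}$. Since $f\in I$, the ring $A_f$ is locally a complete intersection. The components not contained in $V(f)$ have dimension $n-j\geq4$. The local rings of $A_f$ at maximal ideals are complete intersections of dimension $n-j-1\geq3$, and so are pure. ∎

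**Definition 1.3.** *A Cohen–Macaulay ideal $I$ in a regular local ring $S$ is* economical *if, for every prime $P\supset I$, either $I_P$ is a complete intersection or $\mu(I_P)\le\operatorname{ht}P-3$.*

This property passes to localizations. It also passes to the completion: if a prime $P'$ of $\widehat S$ lies over $P$, then $\operatorname{ht}P'\geq\operatorname{ht}P$, and $I_P$ generates $(I\widehat S)_{P'}$.

**Theorem 1.4.** *Let $\tilde I\subset\tilde S$ be economical, and let $R$ be the quotient of $\tilde S/\tilde I$ by a regular sequence $\tau_1,\dots,\tau_\ell$. Then every localization of $R$ of dimension at least three is pure.*

*Proof.* Localizations of $R$ have the same form, so it suffices to show that $R$ is pure when $\dim R\geq3$. We use induction on $\ell$, for all economical ideals at once. For $\ell=0$, apply Grothendieck's theorem or Proposition 1.2.

Suppose $\ell>0$. We may assume that $\tilde S$ is complete. Set
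$$A=\tilde S/(\tilde I,\tau_1,\dots,\tau_{\ell-1}),\qquad f=\tau_\ell .$$
The ring $A$ is Cohen–Macaulay of dimension at least four. The local rings of $A_f$ at maximal ideals have dimension $\dim A-1\geq3$. By induction, both $A$ and these local rings are pure. Theorem 1.1 shows that $R=A/(f)$ is pure. ∎

**Corollary 1.5.** *If $I$ is a Cohen–Macaulay ideal of height two in a regular local ring $(S,\mathfrak m)$, then every localization of $S/I$ of dimension at least three is pure.*

*Proof.* By the Hilbert–Burch theorem, $I=I_r(\varphi)$ for an $r\times(r+1)$ matrix $\varphi$. Let $Y$ be a matrix of variables of the same size, and put
$$\tilde S=S[Y]_{(\mathfrak m,Y)},\qquad \tilde I=I_r(\varphi+Y).$$
The matrix $\varphi+Y$ is generic over $S$, so $\tilde I$ is Cohen–Macaulay of height two. Counting dimensions, the entries of $Y$ form a regular sequence on $\tilde S/\tilde I$, with quotient $S/I$.

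Suppose that $\varphi+Y$ has rank $r-s$ at a prime $P\supset\tilde I$. Then $\tilde I_P$ is generated by $s+1$ elements, and $\operatorname{ht}P\geq s(s+1)$. For $s=1$ we have a complete intersection. For $s\geq2$ we have $s+1\le s(s+1)-3$. So $\tilde I$ is economical. ∎

## 2. The linkage class of a complete intersection

Two ideals $I,L$ of height $c$ in a regular local ring $S$ are *linked* by a regular sequence $\alpha=\alpha_1,\dots,\alpha_c$ if $L=(\alpha):I$ and $I=(\alpha):L$. An ideal is licci if a finite sequence of links joins it to a complete intersection.

We recall from Peskine and Szpiro [1974] that if $S/I$ is Cohen–Macaulay then so is $S/L$, and
$$L/(\alpha)\cong\omega_{S/I},\qquad I/(\alpha)\cong\omega_{S/L}.\tag{1}$$

A *deformation* of $(S,I)$ is a pair $(\tilde S,\tilde I)$ with $\tilde S$ regular local, together with a sequence $\tau$, regular on both $\tilde S$ and $\tilde S/\tilde I$, such that $S=\tilde S/(\tau)$ and $I=\tilde IS$.

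We construct economical deformations by the method of generic linkage of Huneke and Ulrich [1985, 1987], who used dimension counts of a similar kind to bound singular loci. Linkage exchanges the number of generators with the type, so the induction must control both.

For a Cohen–Macaulay ideal $I$ of height $c$ and a prime $P\supset I$, put
$$h=\dim(S/I)_P,\qquad \delta=\mu(I_P)-c,\qquad t=\mu\big(\omega_{(S/I)_P}\big).$$
We say that $I$ satisfies $(*)$ if at each such $P$ one of the following holds:

(i) $I_P$ is a complete intersection;

(ii) $h\geq4$, and $I_P=(g_1,\dots,g_{c-2})+I_2(M)$ for some elements $g_i$ and some $2\times3$ matrix $M$;

(iii) $h\geq\delta+3$ and $h\geq t+3$.

In case (ii) the $g_i$ form a regular sequence, since adding $I_2(M)$ lowers dimension by at most two. The Hilbert–Burch theorem over $S_P/(g)$ then gives $t\le2$, and clearly $\delta\le1$. Since $\operatorname{ht}P-\mu(I_P)=h-\delta$, condition $(*)$ implies that $I$ is economical.

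**Proposition 2.1.** *Let $I$ be Cohen–Macaulay and linked to $J$. If $(S,I)$ has a deformation satisfying $(*)$, then so does $(S,J)$.*

*Proof.* Let $(\tilde S,\tilde I)$ be the deformation, with regular sequence $\tau$ and maximal ideal $\tilde{\mathfrak m}$. Let $f$ be a column vector of generators of $\tilde I$. The sequence $\alpha_0$ linking $I$ to $J$ is the image in $S$ of $A_0f$, for some matrix $A_0$ over $\tilde S$. Let $A$ be a matrix of variables of the same size, and put
$$S'=\tilde S[A]_{(\tilde{\mathfrak m},\,A-A_0)},\qquad \alpha=Af,\qquad L=(\alpha):\tilde IS'.$$

*The pair $(S',L)$ is a deformation of $(S,J)$.* Let $\sigma=(\tau,A-A_0)$. Since $S'/(\sigma,\alpha)=S/(\alpha_0)$, the sequence $\sigma,\alpha$ is regular. The rings $S'/\tilde IS'$ and $S'/L$ are maximal Cohen–Macaulay modules over the Gorenstein ring $S'/(\alpha)$. Hence $\sigma$ is regular on them, and the formation of
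$$L/(\alpha)=\operatorname{Hom}\big(S'/\tilde IS',\,S'/(\alpha)\big)\subset S'/(\alpha)$$
commutes with reduction modulo $\sigma$. Thus $LS=J$.

*The ideal $L$ satisfies $(*)$.* Let $Q\supset L$ be a prime and let $P=Q\cap\tilde S$. If $P\not\supset\tilde I$, then $L_Q=(\alpha)$ is a complete intersection. So suppose $P\supset\tilde I$. Write $h,\delta,t$ for the invariants of $\tilde I$ at $P$, and $h',\delta',t'$ for those of $L$ at $Q$.

Choose minimal generators $f'$ of $\tilde I_P$. Then $\alpha=A'f'$ for a $c\times(c+\delta)$ matrix $A'$, whose entries are part of a system of variables for $\tilde S_P[A]$ over $\tilde S_P$. Let $c-j$ be the rank of $A'$ modulo $Q$. The formula for the height of a generic determinantal ideal, together with (1), gives
$$h'\geq h+j(j+\delta),\qquad t'=\delta+j,\qquad \delta'\le t.\tag{2}$$
Moreover $h'\geq h+1$ unless $Q=PS'$. There are three cases.

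Suppose first that (iii) holds at $P$. Then (2) gives $h'\geq t+3\geq\delta'+3$ and $h'\geq\delta+3+j=t'+3$. So (iii) holds at $Q$.

Next suppose that (i) holds at $P$, so that $\delta=0$ and $t=1$. Then $L_Q=(\alpha,\det A')$, and $j\geq1$ because this ideal is proper. After changing generators over $S'_Q$, we may assume that $A'$ is the direct sum of an identity matrix and a $j\times j$ matrix $(a_{pq})$.

- If $j=1$, then $L_Q=(f'_1,\dots,f'_{c-1},a_{11})$, and (i) holds.
- If $j=2$, then $h'\geq4$ and
$$L_Q=(f'_1,\dots,f'_{c-2})+I_2\begin{pmatrix}a_{11}&a_{21}&f'_c\\ a_{12}&a_{22}&-f'_{c-1}\end{pmatrix},$$
so (ii) holds.
- If $j\geq3$, then $h'\geq j^2\geq j+3=t'+3$. Since $\delta'\le1$, (iii) holds.

Finally suppose that (ii) holds at $P$ but (i) does not. Then $\delta=1$ and $t\le2$. If $Q\ne PS'$, then $h'\geq5\geq\delta'+3$, and $h'\geq4+j(j+1)\geq t'+3$. So (iii) holds.

If $Q=PS'$, all maximal minors of $A'$ are units at $Q$. We may take $f'=(g_1,\dots,g_{c-2},\Delta_1,\Delta_2,\Delta_3)$, where $\Delta_i$ is the signed minor of $M$ omitting column $i$. Then $(\alpha)$ is generated by elements
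$$g_i'=g_i+a_i\Delta_3,\qquad \Delta_1+b_1\Delta_3,\qquad \Delta_2+b_2\Delta_3 .$$
Column operations on $M$ reduce us to the case $b_1=b_2=0$. Apply the Hilbert–Burch theorem over $S'_Q/(g')$. It shows that $(\Delta_1,\Delta_2):\Delta_3$ is generated there by the two entries of the third column of $M$. Hence $L_Q$ is generated by $c$ elements, and (i) holds. ∎

*Proof of Theorem 0.2.* A complete intersection satisfies $(*)$. By Proposition 2.1 and induction on the number of links, every licci ideal has an economical deformation. Apply Theorem 1.4. The case of height two is also Corollary 1.5. ∎

As an application, the theorem of Kac and Watanabe [1982] on complete intersection rings of invariants extends to licci rings.

**Corollary 2.2.** *Let $G\subset GL(V)$ be a finite group, over an algebraically closed field of any characteristic. If the local ring of $V/G$ at the origin is defined by a licci ideal, then $G$ is generated by elements that fix a subspace of codimension at most two.*

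*Proof.* Let $H$ be the normal subgroup generated by these elements. Let $R\subset R'$ be the local rings of $V/G$ and $V/H$ at the origin. The group $G/H$ acts freely on $V/H$ outside a closed set of codimension at least three.

Suppose $P$ is a minimal prime of the branch locus of $R\to R'$. Then $\operatorname{ht}P\geq3$, so $R_P$ is pure. The cover defined by $R'_P$ over the punctured spectrum therefore extends to a finite étale $R_P$-algebra. This algebra and $R'_P$ both have depth at least two, so they coincide, a contradiction.

Thus $R\to R'$ is finite étale. The rings are local with the same residue field, so $R=R'$ and $G=H$. ∎

## 3. Adjoining variables in characteristic $p$

In this section and the next, $k$ is algebraically closed of characteristic $p$. We use three facts about an ideal $J$ in a polynomial ring $S$.

1. $J$ is full if and only if $S/J$ is $F$-full (Dao, De Stefani and Ma [2021, Proposition 2.1 and Corollary 2.2]). The condition on the top local cohomology module is automatic.
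2. $F$-pure rings are $F$-full (Singh and Walther [2007]).
3. Fullness is preserved by flat maps of polynomial rings, because Ext and local cohomology commute with flat base change.

By the third fact, if $J$ is full then its Frobenius powers form a full chain. So $I$ has a full chain exactly when some ideal with the same radical is full.

**Proposition 3.1.** *Let $I\subset S$ be radical. Suppose that $R=S/I$ has an $F$-full radicial extension $B$, generated by $r$ elements as an $R$-algebra. Then $I^+\subset S[z_1,\dots,z_r]$ has a full chain. If $B$ is Cohen–Macaulay, the ideals of the chain may be taken Cohen–Macaulay.*

*Proof.* Write $B=S[y_1,\dots,y_r]/K$. Choose $q$ and $h_i\in S$ such that $y_i^q-h_i\in K$ for all $i$. Define
$$\phi:S[y]\longrightarrow S[z],\qquad \phi(s)=s^q\ \ (s\in S),\qquad \phi(y_i)=z_i+h_i .$$
This map is finite and faithfully flat, since it is Frobenius on the coefficients followed by a translation. Hence $J=\phi(K)S[z]$ is full, and it is perfect if $K$ is.

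The ideal $J$ contains $I^{[q]}$ and the elements $\phi(y_i^q-h_i)=z_i^q$. So $V(J)\subset V(I^+)$. The composite
$$V(J)\to\operatorname{Spec}B\to\operatorname{Spec}R$$
is surjective. Frobenius is the identity on the underlying space, so this composite is the restriction of the bijection $V(I^+)\to\operatorname{Spec}R$. Therefore $V(J)=V(I^+)$, and the Frobenius powers of $J$ form the required chain. ∎

*Proof of Theorem 0.3.* One implication is Proposition 3.1. Conversely, let $J\subset S[z]$ be full with radical $I^+$, and choose $q$ with $(I^+)^{[q]}\subset J$. Raising to the $q$-th power defines a map $R\to S[z]/J$, and this is an $F$-full radicial extension.

For the two classes named in the theorem, take $B$ to be the weak normalization of $R$ or its monomial description.

Suppose $R=k[M]$, where $M$ is a finitely generated semigroup generating the group $\mathbf Z^d$. Put
$$M^*=\{a\in\mathbf Z^d\mid p^ea\in M\text{ for some }e\}.$$
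The ring $B=k[M^*]$ lies in the normalization of $R$, so it is finite over $R$, and it is radicial. If $a\in\mathbf Z^d$ and $pa\in M^*$, then $a\in M^*$. Hence the projection onto the span of the monomials with exponent in $p\mathbf Z^d$ splits the Frobenius of $B$; compare Bruns, Li and Römer [2006]. Thus $B$ is $F$-pure.

Suppose $R$ is equidimensional of dimension two, with normalization $N$. Put
$$B=\{s\in N\mid s^{p^e}\in R\text{ for some }e\}.$$
For each maximal ideal $\mathfrak m$ of $B$ we have $H^0_{\mathfrak m}(B)=0$. The module $H^1_{\mathfrak m}(B)$ is the $\mathfrak m$-torsion submodule of $N/B$, so it has finite length. Frobenius is injective on $N/B$ by the definition of $B$. As $k$ is perfect, Frobenius is bijective on $H^1_{\mathfrak m}(B)$. So $B$ is $F$-full. ∎

## 4. Cones over smooth varieties

Let $Y$ be a smooth connected projective variety of dimension $e\geq2$, with homogeneous coordinate ring $R=S/I$. The idea of separating degree zero from the other degrees by a high power of Frobenius goes back to the construction of small Cohen–Macaulay modules by Hartshorne and by Peskine and Szpiro.

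**Proposition 4.1.** *If Frobenius is bijective on $H^i(Y,\mathcal O_Y)$ for $0<i<e$, then $I$ stably has a full chain.*

*Proof.* For a large power $q$ of $p$, the Veronese subring $B=\bigoplus_jR_{jq}$ is the section ring of $\mathcal O_Y(q)$. Moreover $H^i(Y,\mathcal O_Y(jq))=0$ for $0<i<e$ and $j\ne0$.

The map $r\mapsto r^q$ makes $B$ a radicial extension of $R$. Away from the vertex, $B$ is regular. At the vertex it has depth at least two, and $H^{i+1}_{\mathfrak m}(B)=H^i(Y,\mathcal O_Y)$ for $0<i<e$. So $B$ is $F$-full, and Proposition 3.1 applies. ∎

For the converse we adapt the use of Witt vectors in Bhatt [2014], which obstructs Cohen–Macaulay extensions, to $F$-full ones. We use the fact that
$$H^1(Y,W\mathcal O_Y)=\varprojlim H^1(Y,W_n\mathcal O_Y)$$
has no $p$-torsion (Serre [1958]).

**Proposition 4.2.** *Suppose that $H^1(Y,W\mathcal O_Y)\to H^1(Y,\mathcal O_Y)$ is surjective. If $I$ stably has a full chain, then Frobenius is bijective on $H^1(Y,\mathcal O_Y)$.*

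*Proof.* Let $B=S[z]/J$ be $F$-full with $B_{\rm red}=R$. We do not assume that $J$ is homogeneous. Let $\rho:B\to R$ be the projection. For some $s$ there is a ring map $\theta:R\to B$ with $\theta\rho=F^s$ and $\rho\theta=F^s$. Let $U_B$ and $U_R$ be the complements of the vertex in $\operatorname{Spec}B$ and $\operatorname{Spec}R$.

The module $H_n=H^1(Y,W_n\mathcal O_Y)$ has finite length over $W(k)$. It therefore splits as $H_n^{\rm ss}\oplus H_n^{\rm nil}$, with $F$ bijective on the first summand and nilpotent on the second. The splitting is compatible with Verschiebung $V$ and with restriction.

The Witt ring of a $\mathbf Z$-graded ring is $\mathbf Z[1/p]$-graded: a vector $(a_0,a_1,\dots)$ has degree $d$ when $\deg a_i=p^id$. Computing with the standard Čech cover identifies $H_n$ with the degree zero part of $H^1(U_R,W_n\mathcal O)$. The projection $\pi$ onto this part commutes with $F$ and $V$. For $r\in R$ and $x\in H_n$ it satisfies $\pi([r]x)=[r(0)]x$, where brackets denote Teichmüller representatives. Let
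$$\psi_n:H^1(U_B,W_n\mathcal O)\longrightarrow H^{\rm nil}_n$$
be the nilpotent component of $\pi\rho$. We will show that $\psi_n=0$.

First, $T=H^1(U_B,\mathcal O)=H^2_{\mathfrak m}(B)$ is generated as a $B$-module by $\theta(H_1^{\rm ss})$. Indeed, the space
$$H^1(U_R,\mathcal O)=\bigoplus_jH^1(Y,\mathcal O_Y(j))$$
is finite dimensional, and $F$ multiplies degrees by $p$. So some $F^a$ maps this space into $H_1^{\rm ss}$. By $F$-fullness, $T$ is generated by $F^{a+s}T=\theta(F^a\rho T)$.

Now let $\xi\in H^1(U_B,W_n\mathcal O)$. Write its image in $T$ as $\sum b_i\theta(x_i)$, with $b_i\in B$ and $x_i\in H_1^{\rm ss}$. By hypothesis each $x_i$ lifts to some $\tilde x_i\in H_n^{\rm ss}$. Then
$$\xi=\sum[b_i]\,\theta(\tilde x_i)+V\xi'$$
with $\xi'\in H^1(U_B,W_{n-1}\mathcal O)$. The map $\pi\rho$ sends the $i$-th summand to $[b_i(0)]F^s\tilde x_i$, which lies in $H_n^{\rm ss}$. Hence $\psi_n(\xi)=V\psi_{n-1}(\xi')$, and $\psi_n=0$ by induction on $n$.

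For $y\in H_n^{\rm nil}$ we conclude that $F^sy=\psi_n\theta(y)=0$. Thus $p^s$ kills $H_n^{\rm nil}$, with $s$ independent of $n$. The limit $\varprojlim H_n^{\rm nil}$ is a summand of a module without $p$-torsion, so it is zero. By hypothesis it surjects onto $H_1^{\rm nil}$, which therefore vanishes. ∎

*Proof of Theorem 0.4.* The hypothesis of Proposition 4.2 says that all Bockstein operations vanish on $H^1(Y,\mathcal O_Y)$. This holds for surfaces with reduced Picard scheme (Mumford [1966, Lecture 27]), and it is well known for abelian varieties. This gives necessity.

Sufficiency follows from Proposition 4.1. For an abelian variety we use the isomorphism $H^i(Y,\mathcal O_Y)=\bigwedge^iH^1(Y,\mathcal O_Y)$, which is compatible with Frobenius. ∎

**Example 4.3.** Let $Y=E\times\mathbf P^1$, where $E$ is an elliptic curve. If $E$ is ordinary, the ideal of every embedding of $Y$ stably has a full chain. If $E$ is supersingular, none does. Singh and Walther [2005, 2007] asked about the supersingular case for the Segre embedding; that case can also be deduced from Bhatt's theorem.

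## 5. Examples in five variables

*Proof of Theorem 0.1.* Let $C=k[u,v,w]^{\mu_m}$, where the group $\mu_m$ of $m$-th roots of unity acts by scalars. This ring is Cohen–Macaulay, being a finite direct summand of a polynomial ring. The five generators of $R$ vanish simultaneously only at the origin, so $C$ is finite over $R$.

These generators separate the $\mu_m$-orbits in $k^3$, as in the separating sets of Dufresne and Jeffries [2015]. If $u\ne0$, the first three determine in turn $u$ up to a root of unity, then $v$, then $w$. If $u=0$ and $v\neq0$, the third and fourth determine $v$ up to a root of unity, then $w$. If $u=v=0$, the last determines the orbit. The first nonvanishing generator shows which case occurs. Thus $\operatorname{Spec}C\to\operatorname{Spec}R$ is finite and bijective on $k$-points, and hence is a universal homeomorphism.

(c) In characteristic $p$ it follows that $C$ is a radicial extension of $R$, so Proposition 3.1 applies. For $m=2$ we have $C=R[v^2]$, and one variable suffices.

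(a) In characteristic $p$, the Cohen–Macaulay chain from (c) gives $H^j_{I^+}(S[z])=0$ for $j\ne2+r$. The claim follows from
$$H^{j+r}_{I^+}(S[z])\cong H^j_I(S)\otimes_kH^r_{(z)}(k[z]).$$

In characteristic zero, $I$ is defined over $\mathbf Q$, so we may take $k=\mathbf C$. Then $V(I)$ is homeomorphic to $\mathbf C^3/\mu_m$, a rational homology manifold. By Ogus [1973, Theorem 2.13], the largest $j$ with $H^j_I(S)\neq0$ is $\dim S$ minus the de Rham depth of $V(I)$. For a rational homology manifold the de Rham depth equals the dimension. So this largest $j$ is $2$.

(b) Suppose that $J$ is Cohen–Macaulay with radical $I$. Let $A$ be the completion of $S/J$ at the origin. It has dimension three, and it is pure by Corollary 1.5. Since $A$ is complete with algebraically closed residue field, every finite étale cover of its punctured spectrum is trivial.

The maps $A\to\widehat R\to\widehat C$ induce universal homeomorphisms. Hence the punctured spectrum of $\widehat C$ also has only trivial covers. But $\mu_m$ acts freely away from the origin, so the punctured spectrum of $k[[u,v,w]]$ is a connected étale cover of it of degree $m$. This is a contradiction.

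Finally, suppose $J$ is full with radical $I$. By (a), $\operatorname{Ext}^j_S(S/J,S)=0$ for $j>2$. So $J$ is Cohen–Macaulay, which we have just excluded. ∎

**Example 5.1.** For $m=2$ the five forms are $u^2,\ uv,\ uw+v^2,\ vw,\ w^2$. They define the projection of the Veronese surface in $\mathbf P^5$ from the symmetric matrix with antidiagonal $(1,-1,1)$ and all other entries zero. This matrix has rank three, so it lies off the secant variety, and the image in $\mathbf P^4$ is smooth.

The unprojected cone is Cohen–Macaulay of codimension three and is not pure. So Corollary 1.5 fails in height three, and linkage is a real hypothesis in Theorem 0.2.

## 6. Problems on full chains

Singh and Walther [2005] mention two properties of an affine variety: that it supports a Cohen–Macaulay scheme, and that its ideal is set-theoretically Cohen–Macaulay. Theorem 0.1 shows that these differ in codimension two. The argument says nothing in higher codimension.

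**Question 6.1.** In characteristic $p$, is the number of variables needed in Theorem 0.3 bounded in terms of $\dim S/I$? Can it be taken to be zero when $\operatorname{codim} I\geq3$?

Purity begins in dimension three. It therefore gives no information about the following case, which we leave open.

**Question 6.2.** In characteristic zero, does the ideal of every connected curve in $\mathbf P^3$ have a full chain?

## References

B. Bhatt: *On the non-existence of small Cohen–Macaulay algebras*, J. Algebra 411 (2014), 1–11.

W. Bruns, P. Li, T. Römer: *On seminormal monoid rings*, J. Algebra 302 (2006), 361–386.

S. D. Cutkosky: *Purity of the branch locus and Lefschetz theorems*, Compositio Math. 96 (1995), 173–195.

H. Dao, A. De Stefani, L. Ma: *Cohomologically full rings*, Int. Math. Res. Not. (2021); arXiv:1806.00536.

E. Dufresne, J. Jeffries: *Separating invariants and local cohomology*, Adv. Math. 270 (2015), 565–581.

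D. Eisenbud, M. Mustață, M. Stillman: *Cohomology on toric varieties and local cohomology with monomial supports*, J. Symbolic Comput. 29 (2000), 583–600.

G. Faltings: *Algebraisation of some formal vector bundles*, Ann. of Math. 110 (1979), 501–514.

A. Grothendieck: *Cohomologie locale des faisceaux cohérents et théorèmes de Lefschetz locaux et globaux* (SGA 2), North-Holland, 1968.

A. Grothendieck: *Revêtements étales et groupe fondamental* (SGA 1), Lecture Notes in Math. 224, Springer, 1971.

C. Huneke, B. Ulrich: *Divisor class groups and deformations*, Amer. J. Math. 107 (1985), 1265–1303.

C. Huneke, B. Ulrich: *The structure of linkage*, Ann. of Math. 126 (1987), 277–334.

V. Kac, K. Watanabe: *Finite linear groups whose ring of invariants is a complete intersection*, Bull. Amer. Math. Soc. 6 (1982), 221–223.

D. Mumford: *Lectures on Curves on an Algebraic Surface*, Princeton University Press, 1966.

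A. Ogus: *Local cohomological dimension of algebraic varieties*, Ann. of Math. 98 (1973), 327–365.

OpenAI: *A complete local domain without a small Cohen–Macaulay module*, preprint, github.com/openai/math, 2026.

C. Peskine, L. Szpiro: *Liaison des variétés algébriques I*, Invent. Math. 26 (1974), 271–302.

M. Raynaud: *Théorèmes de Lefschetz en cohomologie cohérente et en cohomologie étale*, Mém. Soc. Math. France 41 (1975).

F. Reimers: *Separating invariants of finite groups*, arXiv:1704.04080, 2017.

J.-P. Serre: *Sur la topologie des variétés algébriques en caractéristique p*, Symposium Internacional de Topología Algebraica, Mexico, 1958, 24–53.

A. K. Singh, U. Walther: *On the arithmetic rank of certain Segre products*, Contemp. Math. 390 (2005); arXiv:math/0410535.

A. K. Singh, U. Walther: *Local cohomology and pure morphisms*, Illinois J. Math. 51 (2007); arXiv:math/0701524.

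The Stacks Project Authors: *The Stacks Project*, stacks.math.columbia.edu.
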